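\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[matrix,arrow]{xy}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem*{MainThm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}
\theoremstyle{definition}
\newtheorem{ex}[prop]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\hS}{\widehat{\mathbb{S}}_\ell}
\newcommand{\one}{\mathsf{S}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\EEE}{\mathsf{E}}
\newcommand{\III}{\mathsf{I}}
\newcommand{\KKK}{\mathsf{K}}
\newcommand{\TTT}{\mathsf{T}}
\newcommand{\SH}{\mathsf{SH}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\et}{\text{\rm\'et}}
\newcommand{\Spec}{\operatorname{Spec}}
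\newcommand{\holim}{\operatorname*{holim}}
\newcommand{\comp}[1]{^{\wedge}_{#1}}

\begin{document}

\title{Stable motivic $\pi_1$ by Galois descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a field of cohomological dimension at most $2$ and exponential characteristic $p$. We give a short proof of the theorem of Ormsby and {\O}stv{\ae}r that computes $\pi_1\one[1/p]$, the first stable motivic stem over $k$. A count of degrees in the motivic Steenrod algebra shows that \'etale realization is injective on this group. The target is given by a Galois descent spectral sequence which degenerates for formal reasons, and multiples of the Hopf maps hit its generators. No differential or $\operatorname{Ext}$ group has to be computed.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Morel identified the zeroth stable homotopy group of the motivic sphere spectrum $\one$ over a field $k$ with the Grothendieck-Witt ring $GW(k)$. He conjectured that the next group is built from $\ZZ/2$, $K^M_1(k)/2$, and $K^M_2(k)/24$. Ormsby and {\O}stv{\ae}r \cite{OO} proved this, away from the exponential characteristic $p$, for fields of cohomological dimension at most $2$. Following them, we call such fields \emph{low-dimensional}.

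The first three topological stable stems $\pi^s_1,\pi^s_2,\pi^s_3$ are cyclic of orders $2,2,24$. So for $p\ne 2,3$ the three groups in Morel's conjecture are the Galois cohomology groups
\[
H^0(k;\pi_1^s),\qquad H^1(k;\pi^s_2),\qquad H^2(k;\pi^s_3).
\]
In this paper we turn that observation into a proof of the main theorem of \cite{OO}. In its statement, $\eta$ and $\nu$ are the first two motivic Hopf maps and $\eta_s$ is the simplicial Hopf map.

\begin{MainThm}[Ormsby-{\O}stv{\ae}r]
Let $k$ be low-dimensional with $p\ne 2,3$. Then there is an exact sequence
\[
0\to K^M_2(k)/24\to \pi_1\one[1/p]\xrightarrow{e} K^M_1(k)/2\oplus\ZZ/2\to 0
\]
with the following properties.
\begin{enumerate}
\item The first map sends $\{u,v\}$ to $[u][v]\nu$, and its image is $K^{MW}_2(k)\cdot\nu$.
\item We have $e(\langle u\rangle\eta_s)=(\{u\},1)$, so $e$ maps $GW(k)\cdot\eta_s$ onto its target.
\item The class $\eta_s$ splits off the summand $\ZZ/2$. The class $[u]\eta\eta_s$ depends only on $u$ modulo squares, and
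\[
[u]\eta\eta_s+[v]\eta\eta_s=[uv]\eta\eta_s-12[u][v]\nu.
\]
\end{enumerate}
\end{MainThm}

The same proof handles $p=2$ and $p=3$; see Theorem \ref{thm:pi1}.

\begin{ex}
The absolute Galois group of $k=\CC((u))((v))$ is the profinite fundamental group of a torus, which has one $0$-cell, two $1$-cells, and one $2$-cell. Correspondingly, $\pi_1\one$ is built from one copy of $\pi_1^s$, two copies of $\pi_2^s$, and one copy of $\pi_3^s$. The last is generated by $[u][v]\nu$, so the correction term in (3) is nonzero over this field.
\end{ex}

\subsection{Relation to other work}

The proof in \cite{OO} determines the coefficients of the motivic Brown-Peterson spectrum and three columns of the motivic Adams-Novikov spectral sequence. It then settles several differentials, one of them nonzero, and several hidden extensions, with help from algebraic and Hermitian $K$-theory. R\"ondigs, Spitzweck, and {\O}stv{\ae}r \cite{RSO} later computed the whole $1$-line over every field of characteristic different from $2$, with $p$ inverted. Their proof uses the slices of the sphere spectrum and an analysis of the slice differentials. Our argument replaces these calculations in the low-dimensional case, but it does not recover the greater generality of \cite{RSO}.

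The idea of comparing a motivic spectrum with its realization one layer at a time is not new. It is how one deduces the Quillen-Lichtenbaum conjecture from the norm residue theorem. Levine \cite{LevineComp} applied it to the slice tower of $\one$ over algebraically closed fields of characteristic zero. Wilson and {\O}stv{\ae}r \cite{WO} used the Adams tower to treat algebraically closed fields of positive characteristic and finite fields. Bachmann, Elmanto, and {\O}stv{\ae}r \cite{BEO} proved \'etale descent for the Bott-inverted sphere.

Closest in spirit is the work of Bachmann, Burklund, and Xu \cite{BBX}. They use \'etale algebraic cobordism to reconstruct completed cellular motivic categories over fields of small cohomological dimension from the Galois group. We claim no priority for the principle that the Galois group controls these stems, and we use none of their results. Our contribution is a short route to $\pi_1$: injectivity of realization follows from a degree count, and injectivity is enough.

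Our main tool not found in \cite{OO} is \'etale realization, in the form given by Bachmann \cite{Ba}. His theorem concerns only the \'etale-local category, and it holds equally over fields for which realization is not injective.

\subsection{Outline of the argument}

In \S\ref{sec:inj} we show that \'etale realization is injective on the positive $\ell$-complete stems of weight zero. In \S\ref{sec:etale} we compute its target in degree $1$, and show that the target is generated by the images of $\eta_s$, $[u]\eta\eta_s$, and $[u][v]\nu$. In \S\ref{sec:pi1} we assemble the primes. Appendix \ref{app} explains how the convergence statement we quote follows from the literature in all characteristics.

\subsection{Notation and computational input}

Throughout,
\begin{itemize}
\item $k$ is a low-dimensional field of exponential characteristic $p$, and $\ell\neq p$ is a prime;
\item $S^{m+n\alpha}=(S^1)^{\wedge m}\wedge\GG_m^{\wedge n}$, and $\pi_{m+n\alpha}$ denotes stable maps out of this sphere;
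\item $\EEE(k)$ is the spectrum of maps from $\one$ to a motivic spectrum $\EEE$, so that $\pi_i\EEE=\pi_i\EEE(k)$;
\item $\M A$ is the motivic Eilenberg-MacLane spectrum of $A$, and $\M=\M\ZZ/\ell$;
\item $\III$ is the fiber of the unit $\one\to\M$, and $\TTT_s$ is the cofiber of $\III^{\wedge s}\to\one$;
\item $\Sph$ is the topological sphere spectrum and $\pi^s_t=\pi_t\Sph$;
\item $\DD(B)$ is the $\infty$-category of $\ell$-complete hypersheaves of spectra on the small \'etale site of a scheme $B$;
\item $\hS$ is the unit of $\DD(B)$, that is, the completion of the constant sheaf $\Sph$;
\item $\Gamma$ is the global sections functor on $\DD(k)$, and $\overline{X}$ is the $\ell$-completed stalk of $X\in\DD(k)$ at a separable closure of $k$.
\end{itemize}

We rely on the following standard results.

\smallskip\noindent\textbf{(A) The zero line} \cite{Morel}.
We have $\pi_{-n\alpha}\one=K^{MW}_n(k)$ and $K^{MW}_0(k)=GW(k)$. The ring $K^{MW}_*(k)$ is generated by $\eta$ and the classes $[u]$ for $u\in k^\times$. The element $\eta$ is central, $[uv]=[u]+[v]+\eta[u][v]$, and $\langle u\rangle=1+\eta[u]$. Hence the products $[u][v]$ generate $K_2^{MW}(k)$ additively.

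\smallskip\noindent\textbf{(B) The norm residue theorem} \cite[Theorems 6.16 and 6.17]{Voe}.
Let $N$ be a power of $\ell$ and let $n\ge0$. The map
\[
H^j(k;\ZZ/N(n))\to H^j_{\et}(k;\mu_N^{\otimes n})
\]
is bijective for $j\le n$, and its source vanishes for $j>n$ \cite[Theorem 3.6]{MVW}. The Galois symbol identifies $K^M_n(k)/N$ with $H^n_{\et}(k;\mu_N^{\otimes n})$.

\smallskip\noindent\textbf{(C) The Steenrod algebra} \cite[Theorem 1.1]{HoyKO}.
As an $\M$-module, $\M\wedge\M$ is a wedge of suspensions of $\M$, one in the degree of each admissible monomial $\beta^{\epsilon_r}P^{i_r}\cdots\beta^{\epsilon_1}P^{i_1}\beta^{\epsilon_0}$. Here $r\geq 0$, $i_j\ge1$, and $\epsilon_j\in\{0,1\}$. The degree of $\beta$ is $1$ and that of $P^i$ is $i(\ell-1)(1+\alpha)$.

\smallskip\noindent\textbf{(D) Convergence of the Adams tower.}
The map $\one\comp{\ell}(k)\to\holim_s\TTT_s(k)$ is an equivalence. In characteristic zero this is \cite[Theorem 1]{HKO}; for the general case see Appendix \ref{app}.

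\smallskip\noindent\textbf{(E) \'Etale realization} \cite[\S3 and Theorem 6.6]{Ba}.
Let $B$ be the spectrum of $\ZZ[1/\ell]$, or of a field of finite cohomological dimension in which $\ell\neq0$. The natural functor from $\DD(B)$ to the $\ell$-completed \'etale localization of $\SH(B)$ is an equivalence. Localizing and completing therefore gives a symmetric monoidal, colimit-preserving functor
\[
R\colon\SH(B)\to\DD(B)
\]
which commutes with base change. The completed geometric stalks of $RS^{m+n\alpha}$ are $\ell$-complete $(m+n)$-spheres, and the sheaves $\pi_{m+n}(RS^{m+n\alpha}/\ell^r)$ are locally constant.

\smallskip\noindent\textbf{(F) The rational sphere} \cite[\S\S16.1--16.2]{CD}.
If $-1$ is a sum of squares in $k$, then $\one_\QQ\simeq\M\QQ$.

\smallskip\noindent\textbf{(G) Hopf maps} \cite{DI}, \cite{Toda}.
The classes $\eta\in\pi_\alpha\one$, $\eta_s\in\pi_1\one$, and $\nu\in\pi_{1+2\alpha}\one$ are defined over $\ZZ$. The class $\eta_s$ is the image of the topological Hopf map $\eta_{\rm top}$, so $2\eta_s=0$. The class $\nu$ is the Hopf construction on $SL_2$. The complex realizations of $\eta,\eta_s,\nu$ are $\eta_{\rm top}$, $\eta_{\rm top}$, and a quaternionic Hopf map $\nu_{\rm top}$. Finally,
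\[
\pi^s_1=\ZZ/2\{\eta_{\rm top}\},\quad \pi_2^s=\ZZ/2\{\eta_{\rm top}^2\},\quad \pi_3^s=\ZZ/24\{\nu_{\rm top}\},\quad \eta_{\rm top}^3=12\nu_{\rm top}.
\]

\section{\'Etale realization and the motivic Adams tower}\label{sec:inj}

The functor $R$ gives a natural \emph{realization map} $\EEE(k)\to\Gamma R\EEE$. Write $C(\EEE)$ for its cofiber, so that $C$ is an exact functor. In this section we bound $C$ on the layers of the Adams tower. We begin by recalling what realization does to motivic cohomology.

\begin{lemma}\label{lemma:RM}
Let $N$ be a power of $\ell$ and let $n\ge0$. Then $R(\Sigma^{m+n\alpha}\M\ZZ/N)\simeq\Sigma^{m+n}\mu_N^{\otimes n}$, and on $\pi_i$ the realization map is the map of {\rm(B)} with $j=m+n-i$.
\end{lemma}
\begin{proof}
The terms of the $\PP^1$-spectrum $\M\ZZ/N$ are the complexes $\ZZ/N(q)[2q]$. Their \'etale sheafifications are $\mu_N^{\otimes q}[2q]$ \cite[Lecture 10]{MVW}. By homotopy invariance and the projective bundle formula for \'etale cohomology, these form an $\mathbb{A}^1$-invariant $\Omega$-spectrum. This spectrum is \'etale local and $\ell$-complete, and it receives a termwise \'etale equivalence from $\M\ZZ/N$. So it is the completed \'etale localization of $\M\ZZ/N$. The inverse of the equivalence in (E) is its right adjoint, which is restriction to the small \'etale site. The lemma follows.
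\end{proof}

The fiber of $\TTT_{s+1}\to\TTT_s$ is $\KKK_s=\M\wedge\III^{\wedge s}$, and $\TTT_0\simeq *$.

\begin{lemma}\label{lemma:cells}
Each $\KKK_s$ is a wedge of spectra $\Sigma^{m+n\alpha}\M$ with $n\ge0$ and $m\le 2n$.
\end{lemma}
\begin{proof}
Consider a monomial in (C) with $r$ reduced powers and $b$ Bocksteins. Its degree is $(n+b)+n\alpha$, where $n\ge r$ and $b\le r+1$. If the monomial is nonempty, then $n+b>0$, so its summand has trivial $\pi_0$ by (B). The unit $\M\to\M\wedge\M$, a split map of $\M$-modules, is therefore the inclusion of the summand indexed by the empty monomial.

Thus $\M\wedge\III$ is the desuspension of the wedge of the other summands. These desuspensions have $m=n+b-1\le n+r\le 2n$. Finally, $\KKK_s$ is the $s$-th smash power of $\M\wedge\III$ over $\M$, and both inequalities are preserved when degrees are added.
\end{proof}

\begin{lemma}\label{lemma:cone}
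We have $\pi_iC(\KKK_s)=0$ for all $i\geq2$ and $s\ge0$.
\end{lemma}
\begin{proof}
The functor $C$ commutes with the wedge in Lemma \ref{lemma:cells}. On the motivic side this holds because $\one$ is compact. On the \'etale side, the sum of the sheaves $\Sigma^{m+n}\mu_\ell^{\otimes n}$ is already $\ell$-complete. The functor $\Gamma$ commutes with this sum because Galois cohomology commutes with sums and vanishes above degree $2$.

Now take one summand. By Lemma \ref{lemma:RM} and (B),
\[
\pi_iC(\Sigma^{m+n\alpha}\M)=
\begin{cases}
H^{m+n-i}_{\et}(k;\mu_\ell^{\otimes n})&\text{if } i<m,\\
0&\text{if } i\ge m.
\end{cases}
\]
If this group is nonzero, then $n<m+n-i\le2$ because $k$ is low-dimensional. Hence $n\le1$, and so $i<m\le 2n\le2$.
\end{proof}

Since $R(\one\comp{\ell})=R\one=\hS$, realization gives a map $\one\comp{\ell}(k)\to\Gamma\hS$.

\begin{thm}\label{thm:inj}
The realization map $\pi_i\one\comp{\ell}\to\pi_i\Gamma\hS$ is injective for all $i\ge1$.
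\end{thm}
\begin{proof}
By Lemma \ref{lemma:cone} and induction on $s$, the spectrum $C(\TTT_s)$ has no homotopy in degrees $\ge2$. By the Milnor sequence, the same holds for $\holim_sC(\TTT_s)$. This homotopy limit is the cofiber of the bottom map in the commutative square
\[
\xymatrix{
\one\comp{\ell}(k)\ar[r]\ar[d]&\Gamma\hS\ar[d]\\
\holim_s\TTT_s(k)\ar[r]&\holim_s\Gamma R\TTT_s.
}
\]
So the bottom map is injective on $\pi_i$ for $i\ge1$. The left map is an equivalence by (D). Hence the top map is injective on $\pi_i$ for $i\geq 1$.
\end{proof}

\section{The first \'etale stable stem}\label{sec:etale}

We now compute $\pi_1\Gamma\hS$ and locate the multiples of the Hopf maps in it.

\subsection{Galois descent}

Let $X\in\DD(k)$, and suppose that $\overline X$ is bounded below with homotopy groups finitely generated over $\ZZ_\ell$. Filter $\Gamma X=\holim_r\Gamma(X/\ell^r)$ by the spectra $\holim_r\Gamma\tau_{\ge t}(X/\ell^r)$. The $t$-th of these has no homotopy below degree $t-3$, since $k$ is low-dimensional. The finite Galois modules $\pi_t(\overline X/\ell^r)$ are pro-isomorphic to the modules $(\pi_t\overline X)/\ell^r$. We thus obtain the usual strongly convergent descent spectral sequence
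\begin{equation}\label{eqn:descent}
E_2^{s,t}=H^s(k;\pi_t\overline X)\Longrightarrow\pi_{t-s}\Gamma X.
\end{equation}
It is natural in $X$, and $H^s$ denotes continuous Galois cohomology.

The $E_2$-term vanishes for $s>2$. Indeed, $H^2$ is right exact on finite modules, so the only candidate, $\lim^1_rH^2(k;(\pi_t\overline X)/\ell^r)$, is zero. We write $F^0\supseteq F^1\supseteq F^2\supseteq F^3=0$ for the resulting filtration of $\pi_i\Gamma X$, so that $F^s/F^{s+1}=E_\infty^{s,i+s}$.

\begin{prop}\label{prop:degen}
For $X=\hS$, the spectral sequence \eqref{eqn:descent} degenerates at $E_2$. Thus $\pi_i\Gamma\hS$ has filtration quotients
\[
F^s/F^{s+1}=H^s(k;\pi^s_{i+s}\otimes\ZZ_\ell),\qquad s=0,1,2,
\]
with trivial Galois action on the coefficients. In particular, $\pi_i\Gamma\hS$ is torsion for $i\ge1$.
\end{prop}
\begin{proof}
The only possible differentials are the $d_2$'s leaving the line $s=0$. Since $\hS$ is the completion of a constant sheaf, there is a map $\Sph\comp{\ell}\to\Gamma\hS$ whose composite with the map to the stalk is the identity. So the Galois action is trivial and every class on the line $s=0$ survives. The last claim holds because the positive topological stems are finite.
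\end{proof}

\subsection{The Hopf maps}

Let $n\in\{0,1,2\}$ and $X_n=RS^{1+n\alpha}$. By (E), $\overline X_n$ is an $\ell$-complete $(n+1)$-sphere. Since $R$ is monoidal and $R\M\ZZ/\ell^r=\ZZ/\ell^r$, the unit map
\begin{equation}\label{eqn:hur}
S^{1+n\alpha}\to\Sigma^{1+n\alpha}\M\ZZ/\ell^r
\end{equation}
induces the mod $\ell^r$ Hurewicz map on stalks. By Lemma \ref{lemma:RM}, these maps identify the Galois module $\pi_{n+1}\overline X_n$ with $\ZZ_\ell(n)$. A class $\theta\in\pi_{1+n\alpha}\one$ therefore induces a map of Galois modules
\[
\theta_*\colon\ZZ_\ell(n)\to\pi^s_{n+1}\otimes\ZZ_\ell,
\]
which depends additively on $\theta$.

\begin{lemma}\label{lemma:image}
If $\theta$ is defined over $\ZZ$, then the image of $\theta_*$ is generated by the complex realization $\theta(\CC)$.
\end{lemma}
\begin{proof}
Choose $r$ so large that $\pi^s_{n+1}\otimes\ZZ_\ell$ embeds in $\pi_{n+1}(\Sph/\ell^r)$. Over $B=\Spec\ZZ[1/\ell]$, the class $\theta$ induces a map of sheaves
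\[
\pi_{n+1}(RS^{1+n\alpha}/\ell^r)\to\pi_{n+1}(\hS/\ell^r).
\]
The source is finite and locally constant, and the target is constant. As $B$ is connected, the image is a constant subsheaf. So the image of $\theta_*$ is the same over $k$ as over $\CC$.

Over $\CC$, the functor $R$ is $\ell$-completed complex realization. Indeed, complex realization inverts \'etale hypercovers \cite[Theorem 5.2]{DIhyp}. By (E), its completion therefore factors as $R$ followed by an endofunctor of the category $\DD(\CC)$ of $\ell$-complete spectra. This endofunctor preserves colimits and the unit, so it is the identity.
\end{proof}

For $u\in k^\times$, let $(u)\in H^1(k;\ZZ_\ell(1))$ be the Kummer class.

\begin{lemma}\label{lemma:symbol}
Let $\theta\in\pi_{1+n\alpha}\one$ and $u_1,\dots,u_n\in k^\times$. The realization of $[u_1]\cdots[u_n]\theta$ lies in $F^n\subseteq\pi_1\Gamma\hS$. Up to a sign depending only on $n$, its class modulo $F^{n+1}$ is
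\[
\theta_*\bigl((u_1)\cup\dots\cup(u_n)\bigr)\in H^n(k;\pi^s_{n+1}\otimes\ZZ_\ell).
\]
\end{lemma}
\begin{proof}
The product in question is the composite
\[
S^1\xrightarrow{[u_1]\cdots[u_n]}S^{1+n\alpha}\xrightarrow{\ \theta\ }\one.
\]
Let $x\in\pi_1\Gamma X_n$ be the realization of the first map. The stalk $\overline X_n$ has no homotopy below degree $n+1$. So $x$ lies in $F^n$ and determines a class
\[
\bar x\in E_\infty^{n,n+1}\subseteq H^n(k;\ZZ_\ell(n)).
\]

The map \eqref{eqn:hur} sends $[u_1]\cdots[u_n]$ to the Milnor symbol in motivic cohomology, up to a universal sign. By Lemma \ref{lemma:RM} and the naturality of \eqref{eqn:descent}, the reduction of $\bar x$ modulo $\ell^r$ is therefore $\pm(u_1)\cup\dots\cup(u_n)$.

Now choose $r$ so that $\ell^r$ kills $\pi^s_{n+1}\otimes\ZZ_\ell$. Then $\theta_*$ factors through $\mu_{\ell^r}^{\otimes n}$, and the claim follows from the naturality of \eqref{eqn:descent} for $R\theta\colon X_n\to\hS$.
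\end{proof}

Set
\[
(\theta_0,\theta_1,\theta_2)=(\eta_s,\ \eta\eta_s,\ \nu),\qquad (N_0,N_1,N_2)=(2,2,24).
\]

\begin{thm}\label{thm:etale}
For $n=0,1,2$, the filtration quotients of $\pi_1\Gamma\hS$ admit isomorphisms
\[
(K^M_n(k)/N_n)_{(\ell)}\cong F^n/F^{n+1}
\]
sending $\{u_1,\dots,u_n\}$ to the class of the realization of $[u_1]\cdots[u_n]\theta_n$. Moreover, $[u][v](\eta^2\eta_s-12\nu)$ realizes to zero.
\end{thm}
\begin{proof}
Let $N$ be the $\ell$-part of $N_n$. By (G), the group $\pi_{n+1}^s\otimes\ZZ_\ell$ is cyclic of order $N$ and generated by $\theta_n(\CC)$. By Lemma \ref{lemma:image}, $(\theta_n)_*$ is surjective, so it induces an isomorphism of Galois modules $\mu_N^{\otimes n}\cong\pi^s_{n+1}\otimes\ZZ_\ell$. Then (B) and Proposition \ref{prop:degen} give
\[
K^M_n(k)/N\cong H^n(k;\mu_N^{\otimes n})\cong H^n(k;\pi_{n+1}^s\otimes\ZZ_\ell)=F^n/F^{n+1}.
\]
By Lemma \ref{lemma:symbol}, this isomorphism or its negative has the stated effect on symbols.

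Next let $\theta=\eta^2\eta_s-12\nu$. Then $\theta(\CC)=0$ by (G), so $\theta_*=0$ by Lemma \ref{lemma:image}. By Lemma \ref{lemma:symbol}, the realization of $[u][v]\theta$ lies in $F^3=0$.
\end{proof}

\section{The first stable motivic stem}\label{sec:pi1}

It remains to pass from the $\ell$-complete statements to an integral one.

\begin{prop}\label{prop:iso}
\'Etale realization induces an isomorphism
\[
\pi_1\one[1/p]\cong\bigoplus_{\ell\ne p}\pi_1\Gamma\hS.
\]
\end{prop}
\begin{proof}
Put $A=\pi_1\one[1/p]$. A formally real field has an involution in its Galois group, and so has infinite cohomological dimension. Hence $-1$ is a sum of squares in $k$, and (F) gives $A\otimes\QQ=H^{-1}(k;\QQ(0))=0$. Thus $A$ is the direct sum of its localizations $A_{(\ell)}$ for $\ell\ne p$.

The classical arithmetic square \cite[\S2]{Bou} for the $\ell$-localization of the spectrum $\one[1/p](k)$ gives an exact sequence
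\[
(\pi_2\one\comp{\ell})\otimes\QQ\to A_{(\ell)}\to (A\otimes\QQ)\oplus\pi_1\one\comp{\ell}.
\]
The first term vanishes, since $\pi_2\one\comp{\ell}$ embeds in a torsion group by Theorem \ref{thm:inj} and Proposition \ref{prop:degen}. So $A_{(\ell)}$ embeds in $\pi_1\one\comp{\ell}$, and hence in $\pi_1\Gamma\hS$ by Theorem \ref{thm:inj}.

By Theorem \ref{thm:etale}, $\pi_1\Gamma\hS$ is generated by the realizations of $\eta_s$, $[u]\eta\eta_s$, and $[u][v]\nu$. These classes lie in $A$, so the embedding is onto.
\end{proof}

We can now prove the Main Theorem in every characteristic.

\begin{thm}\label{thm:pi1}
Over any low-dimensional field $k$ there is an exact sequence
\[
0\to (K^M_2(k)/24)[1/p]\to\pi_1\one[1/p]\xrightarrow{e}(K^M_1(k)/2\oplus\ZZ/2)[1/p]\to0
\]
satisfying {\rm(1)--(3)} of the Main Theorem, with $p$ inverted in the outer terms. For $p\neq2,3$ this inversion has no effect. For $p=3$ the left term is $K_2^M(k)/8$. For $p=2$ the sequence reduces to $\pi_1\one[1/2]\cong K^M_2(k)/3$.
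\end{thm}
\begin{proof}
Take the direct sum over $\ell\ne p$ of the filtrations in Theorem \ref{thm:etale}. By Proposition \ref{prop:iso}, we obtain a filtration $\pi_1\one[1/p]=F^0\supseteq F^1\supseteq F^2\supseteq 0$ and isomorphisms
\begin{align*}
(\ZZ/2)[1/p]&\cong F^0/F^1, & 1&\mapsto\eta_s,\\
(K_1^M(k)/2)[1/p]&\cong F^1/F^2, & \{u\}&\mapsto[u]\eta\eta_s,\\
(K_2^M(k)/24)[1/p]&\cong F^2, & \{u,v\}&\mapsto[u][v]\nu.
\end{align*}
The products $[u][v]$ generate $K_2^{MW}(k)$, so $F^2=K_2^{MW}(k)\cdot\nu$. This proves (1).

Since $2\eta_s=0$, the group $F^0$ is the direct sum of $F^1$ and the subgroup generated by $\eta_s$. Define $e$ on $F^1$ as the projection to $F^1/F^2$, placed in the first summand, and set $e(\eta_s)=(0,1)$. Then $e$ is onto with kernel $F^2$, and $\eta_s$ splits the second summand. As $\langle u\rangle\eta_s=\eta_s+[u]\eta\eta_s$, we get $e(\langle u\rangle\eta_s)=(\{u\},1)$. This proves (2).

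Proposition \ref{prop:iso} and the last assertion of Theorem \ref{thm:etale} give $[u][v]\eta^2\eta_s=12[u][v]\nu$. Multiplying the relation $[u]+[v]=[uv]-\eta[u][v]$ by $\eta\eta_s$, we find
\[
[u]\eta\eta_s+[v]\eta\eta_s=[uv]\eta\eta_s-12[u][v]\nu.
\]
Finally, $\{v,v\}=\{v,-1\}$ is $2$-torsion, so this formula gives $[v^2]\eta\eta_s=0$. Since $12\{u,v^2\}$ is divisible by $24$, it then gives $[uv^2]\eta\eta_s=[u]\eta\eta_s$. This proves (3).
\end{proof}

\begin{rmk}
Property (3) measures the failure of the section $\{u\}\mapsto[u]\eta\eta_s$ to be additive. The sequence does have a noncanonical additive section, because $GW(k)\cdot\eta_s$ is killed by $2$ and maps onto the quotient. The non-splitting mentioned in \cite[Theorem 7.1]{OO} should therefore be read as a statement about the first section.
\end{rmk}

\appendix
\section{Convergence of the Adams tower in all characteristics}\label{app}

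We derive (D) from two general convergence theorems. Both concern a perfect field of exponential characteristic $p$.
\begin{itemize}
\item For a connective motivic spectrum, the $\M$-nilpotent completion is the $(\ell,\eta)$-completion \cite{Man}; see in particular Remark 7.3.5 of the preprint cited there.
\item Suppose the field has finite cohomological dimension. Let $\EEE$ be a finite cell spectrum with $q$-effective covers $f_q\EEE$, and fix $i$. Then $\pi_if_q\EEE\to\pi_i\EEE[1/p]$ is zero for all large $q$ \cite[Theorem 4]{LevineConv}.
\end{itemize}

Passing to the perfect closure of $k$ changes neither the Galois group nor $\SH(k)[1/p]$ \cite{EK}, and it preserves $\M$. So we may assume that $k$ is perfect. By the first theorem, $\holim_s\TTT_s\simeq\one\comp{\ell,\eta}$.

It remains to show that $\one\comp{\ell}(k)\to\one\comp{\ell,\eta}(k)$ is an equivalence. Both sides are $\ell$-complete, so we may check this modulo $\ell$. Put $\EEE=\one/\ell$. The fiber of the map modulo $\ell$ is the homotopy limit of the tower
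\[
\cdots\xrightarrow{\eta}(\Sigma^{2\alpha}\EEE)(k)\xrightarrow{\eta}(\Sigma^{\alpha}\EEE)(k)\xrightarrow{\eta}\EEE(k).
\]
For $q\geq j$, the map $\Sigma^{q\alpha}\EEE\to\Sigma^{j\alpha}\EEE$ has a $q$-effective source, so it factors through $f_q\Sigma^{j\alpha}\EEE$. Since $p$ is invertible on $\EEE$, the second theorem shows that, for fixed $i$ and $j$, this map is zero on $\pi_i$ once $q$ is large. The homotopy groups of the tower are therefore pro-zero, and its homotopy limit is contractible. This proves (D).

\end{document}
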